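\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=32mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Egp}{\cE_{\mathrm{GP}}}
\newcommand{\egp}{e_{\mathrm{GP}}}
\newcommand{\Mgp}{\cM_{\mathrm{GP}}}
\newcommand{\Vext}{V_{\mathrm{ext}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
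\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\allowdisplaybreaks

\begin{document}

\title[A counting proof of condensation with three-body interactions]{A counting proof of condensation for the trapped Bose gas with three-body interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nam, Ricaud, and Triay showed that the ground state energy and the approximate ground states of $N$ trapped bosons with the three-body potential $NV(N^{1/2}(x-y,x-z))$ are described, as $N\to\infty$, by a quintic nonlinear Schr\"odinger functional. We give a short proof of this theorem, magnetic field included. For the lower bound, we divide space into cells slightly smaller than the interparticle distance and count those which contain exactly three particles. Poincar\'e's inequality shows that, in any state with energy of order $N$, this count is given by a Poisson law. The proof needs no Dyson lemma, no estimate on four-body collisions, and no second quantization. It also covers hard cores.
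\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

At very low temperature, almost all the atoms of a dilute trapped Bose gas occupy a single quantum state, which minimizes a nonlinear one-body energy. For pair interactions, this picture was derived from many-body quantum mechanics by Lieb, Seiringer, and Yngvason~\cite{LY,LSY,LS02,LS06}, building on work of Dyson~\cite{Dyson}; see~\cite{NRS} for another derivation. In some systems, such as cold polar molecules~\cite{BMZ}, the pair interaction can be suppressed, and it becomes natural to ask what happens when three-body forces dominate.

In the Gross--Pitaevskii regime, this question was answered by Nam, Ricaud, and Triay~\cite{NRT} (see also their review~\cite{NRTreview}): the gas condenses, and the effective equation is the quintic Schr\"odinger equation. For the homogeneous gas, the leading order of the energy in the thermodynamic limit was obtained in~\cite{NRTlow,Visconti,JV}, and Brooks~\cite{Brooks} found the second order in the Gross--Pitaevskii regime, together with a rate of condensation. The dynamics was treated recently by Triay and Visconti~\cite{TV}. With a general trap and a magnetic field, the argument of~\cite{NRT} is the only one that we know of. It combines an iteration of Dyson's lemma with a heat kernel bound on four-body collisions, a quantitative de Finetti theorem, and a cubic transformation on Fock space.

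The purpose of this paper is to prove the main results of~\cite{NRT} without any of these tools.

\subsection{Model}

For a function $\varphi$ on $\R^6=\R^3\times\R^3$, we write $\varphi_{ijk}:=\varphi(x_i-x_j,x_i-x_k)$. We call $\varphi$ \emph{symmetric} if $\varphi_{123}$ is invariant under all permutations of $x_1,x_2,x_3$. The Hamiltonian is
\[
	H_N=\sum_{i=1}^N h_i+\sum_{1\le i<j<k\le N}(V_N)_{ijk}\,,\qquad V_N:=NV(N^{1/2}\,\cdot\,)\,,
\]
on the bosonic space $L^2_s(\R^{3N})$, where $h=D^2+\Vext$ and $D=-\bi\nabla+A$. Throughout, we assume that
\begin{gather}
	A\in L^2_{\mathrm{loc}}(\R^3,\R^3)\,,\qquad 0\le \Vext\in L^1_{\mathrm{loc}}(\R^3)\,,\qquad \lim_{|x|\to\infty}\Vext(x)=\infty\,, \label{eq:hyp1}\\
	V:\R^6\to[0,\infty]\ \text{ is measurable, symmetric, and integrable outside a ball.}\label{eq:hyp2}
\end{gather}
We work with the quadratic form
\[
	\cE_N(\Psi):=\int_{\R^{3N}}\bigg(\sum_{i=1}^N\Big(|D_i\Psi|^2+\Vext(x_i)|\Psi|^2\Big)+\sum_{i<j<k}(V_N)_{ijk}|\Psi|^2\bigg),
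\]
with the conventions that $\infty\cdot0=0$ and that $\cE_N(\Psi)=\infty$ unless the distributions $D_i\Psi$ belong to $L^2$. The ground state energy is
\[
	E_N:=\inf\big\{\cE_N(\Psi):\Psi\in L^2_s(\R^{3N}),\ \norm{\Psi}_2=1\big\}.
\]

For three particles, we use the coordinates $X=(x_1+x_2+x_3)/3$ and $\br=(x_1-x_2,x_1-x_3)$. This change of variables preserves the Lebesgue measure, and the chain rule gives
\begin{equation}\label{eq:com}
	\sum_{i=1}^3|\nabla_i\psi|^2=\frac13|\nabla_X\psi|^2+2|\cM\nabla_\br\psi|^2\,,\qquad
	\cM:=\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix}^{1/2},
\end{equation}
where $\cM$ acts on $\R^3\times\R^3$. As in~\cite{NRT}, the \emph{scattering energy} of $V$ is
\[
	b=b_\cM(V):=\inf_{\varphi\in\dot H^1(\R^6)}\cS(\varphi)\,,\qquad
	\cS(\varphi):=\int_{\R^6}\Big(2|\cM\nabla\varphi|^2+V|1-\varphi|^2\Big),
\]
where $\dot H^1(\R^6)=\{\varphi\in L^3(\R^6):\nabla\varphi\in L^2\}$. It is finite by~\eqref{eq:hyp2}. The limiting problem is
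\[
	\egp:=\inf_{\norm{u}_2=1}\Egp(u)\,,\qquad
	\Egp(u):=\int_{\R^3}\Big(|Du|^2+\Vext|u|^2+\frac b6|u|^6\Big),
\]
and $\Mgp$ denotes its set of minimizers.

\subsection{Main results}

We prove the following two statements, which contain Theorems~1 and~2 of~\cite{NRT}.

\begin{theorem}[Ground state energy]\label{thm:energy}
Under~\eqref{eq:hyp1}--\eqref{eq:hyp2}, we have $\lim_{N\to\infty}E_N/N=\egp$.
\end{theorem}

Condensation is expressed through the reduced density matrices $\gamma_\Psi^{(k)}=\Tr_{k+1\to N}\proj{\Psi}$, which have trace one when $\Psi$ is normalized.

\begin{theorem}[Condensation]\label{thm:states}
Assume~\eqref{eq:hyp1}--\eqref{eq:hyp2}, and let $\Psi_N\in L^2_s(\R^{3N})$ be normalized with $\cE_N(\Psi_N)/N\to\egp$. Then there is a Borel probability measure $\mu$ supported on $\Mgp$ such that, along a subsequence,
\begin{equation}\label{eq:deF}
	\gamma_{\Psi_N}^{(k)}\longrightarrow\int\proj{u^{\otimes k}}\dd\mu(u)\quad\text{in trace norm, for all }k\ge1\,.
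\end{equation}
If the minimizer $u_0$ is unique up to a phase, then $\gamma_{\Psi_N}^{(k)}\to\proj{u_0^{\otimes k}}$ for all $k\ge1$, without passing to a subsequence.
\end{theorem}

\begin{remark}[Assumptions]
In~\cite{NRT}, $V$ is bounded and compactly supported, $\Vext$ is locally bounded and grows at least like a power, and $A\in L^3_{\mathrm{loc}}$ grows at most exponentially. There, $H_N$ is a Friedrichs extension, whose form is the restriction of $\cE_N$ to the closure of the smooth compactly supported functions. This makes no difference for our results. The lower bound holds for all states, and the trial states are bounded, compactly supported $H^1$ functions, which lie in that closure by mollification.
\end{remark}

\begin{remark}[Rates]
Like the main theorems of~\cite{NRT}, ours give no rate of convergence. The upper bound in~\cite{NRT} comes with the explicit error $CN^{2/3}$, which we do not reproduce.
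\end{remark}

\subsection{Ingredients of the proof}

We outline the argument and indicate where its ideas come from.

\medskip
\noindent\emph{Lower bound.}
Cut $\R^3$ into cubic cells of side $r$, where $Nr^3\approx\delta$ is small but independent of $N$. Call a cell \emph{active} if it contains exactly three particles. We discard every interaction except those inside active cells.

\smallskip
\textbf{Step 1: The energy of an active cell.}
Since $r\gg N^{-1/2}$, three particles in a cell have energy at least $bN^{-2}r^{-6}\approx b/\delta^2$, to leading order. This is a statement about three particles only, and it follows from the variational definition of~$b$.

\smallskip
\textbf{Step 2: The number of active cells.}
Group the cells into boxes of a small fixed side $\ell$. Moving one particle changes the number of active cells by at most two. By Poincar\'e's inequality, we may therefore redistribute the particles uniformly in their boxes, one after the other, and change the expected number of active cells by only $O(\ell N)$. After this, the occupation of a cell is binomial. If the macroscopic density is $|u|^2$, the occupation is asymptotically Poisson with mean close to $\delta|u|^2$, and the expected number of active cells is about
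\[
	\frac{N\delta^2}{6}\int_{\R^3}|u|^6e^{-\delta|u|^2}\,.
\]
Multiplying by $b/\delta^2$ and letting $\delta\to0$ gives the quintic term. The factor $e^{-\delta|u|^2}$ is the whole price of excluding a fourth particle, so no a priori bound on collisions is needed.

\smallskip
\textbf{Step 3: The remaining kinetic energy.}
When the other particles are fixed, the positions at which a given particle lies in an active cell fill a volume at most $\delta$. Giving up its kinetic energy on such a set costs nothing in the limit $N\to\infty$ followed by $\delta\to0$.

\smallskip
Neumann cells were used for the Bose gas by Lieb and Yngvason~\cite{LY}, with many particles in each cell. Bounds which sort small cubes by their occupation, without sharp constants, are known as local exclusion principles; see~\cite{LPS} and, for three-body forces,~\cite{TV,TVstab}. Step~2 is in the spirit of the local equilibrium estimates of Guo, Papanicolaou, and Varadhan~\cite{GPV}, and its telescoping sum is the usual one for functions with bounded differences~\cite{McD}. The observation that the interaction consumes kinetic energy only on a small set is due to Lieb and Seiringer~\cite{LS02}. The passage to the limit by the quantum de Finetti theorem and Fatou's lemma follows Lewin, Nam, and Rougerie~\cite{LNR}. What appears to be new is that counting active cells already gives the sharp constant.

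\medskip
\noindent\emph{Upper bound.}
We multiply $u^{\otimes N}$ by a Jastrow factor~\cite{Jastrow}. Such a state was proposed, but not evaluated, in~\cite{NRT}. Junge and Visconti~\cite{JV} showed how to estimate it for the homogeneous hard-core gas, and we adapt their computation to the trap. Since no rate is required, a fixed compactly supported test function can replace the scattering solution.

\medskip
\noindent\emph{Condensation.}
Our lower bound is the average of $\Egp$ over the limiting measure of the states. Theorem~\ref{thm:states} is then immediate, without perturbing the Hamiltonian.

\medskip
\noindent\textbf{Organization of the paper.}
Steps~1, 2, and~3 are carried out in Sections~\ref{sec:scattering}, \ref{sec:count}, and~\ref{sec:lower}. Section~\ref{sec:upper} contains the upper bound, and Section~\ref{sec:states} the proofs of the two theorems.

\medskip
\noindent\textbf{Notation and standard facts.}
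We write $\norm{\cdot}_p$ for the $L^p$ norm and $(g)_U$ for the mean of $g$ over a set $U$. Constants $C$ never depend on $N$. Besides the Sobolev and Rellich--Kondrachov embeddings, we use the following results.

\begin{enumerate}
\item[(F1)] \emph{Poincar\'e inequalities}~\cite[Chapter~8]{LL}. If $U\subset\R^d$ is a cube of side $s$ and $p\in\{1,2\}$, then $\norm{g-(g)_U}_{L^p(U)}\le C_d\,s\norm{\nabla g}_{L^p(U)}$. If $U\subset\R^6$ is a ball, then $\norm{g-(g)_U}_{L^3(U)}\le C\norm{\nabla g}_{L^2(U)}$, with $C$ independent of the radius by scaling.

\item[(F2)] \emph{Diamagnetic inequality}~\cite[Theorem~7.21 and its proof]{LL}. If $\Psi$ and all the $D_i\Psi$ are in $L^2$, then $|\Psi|\in H^1$ and $|\nabla_i|\Psi||\le|D_i\Psi|$ almost everywhere, for each $i$.

\item[(F3)] \emph{Form core}~\cite{Simon}. Under~\eqref{eq:hyp1}, the form $\int(|Du|^2+\Vext|u|^2)$ is closed on the set of $u\in L^2(\R^3)$ for which it is finite, and $C_c^\infty(\R^3)$ is a form core. By $h$ we mean the associated operator.

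\item[(F4)] \emph{Quantum de Finetti theorem}~\cite{Stormer,HM}, see~\cite[Theorem~2.1]{LNR}. Let $\gamma^{(k)}\ge0$, $k\ge1$, be operators of trace one on $L^2_s(\R^{3k})$ with $\Tr_{k+1}\gamma^{(k+1)}=\gamma^{(k)}$. Then there is a Borel probability measure $\mu$ on the unit sphere of $L^2(\R^3)$ such that $\gamma^{(k)}=\int\proj{u^{\otimes k}}\dd\mu(u)$ for all $k$.
\end{enumerate}

\section{Scattering energy}\label{sec:scattering}

We need two properties of $b$, one for each bound.

\subsection{Three particles in a cube}

For real-valued $\psi\in H^1((0,L)^9)$, let
\[
	\cQ_L(\psi):=\int_{(0,L)^9}\bigg(\sum_{i=1}^3|\nabla_i\psi|^2+V_{123}\,\psi^2\bigg),\qquad e(L):=\inf_{\norm{\psi}_2=1}\cQ_L(\psi)\,.
\]

\begin{lemma}[Neumann energy]\label{lem:cube}
We have $\liminf_{L\to\infty}L^6e(L)\ge b$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $B_s\subset\R^6$ be the ball of radius $s$ centered at the origin. We claim that there are numbers $\beta_s\in[0,b]$, with $\beta_s\to b$ as $s\to\infty$, such that
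\begin{equation}\label{eq:ball}
	\int_{B_s}\Big(2|\cM\nabla g|^2+Vg^2\Big)\ge\beta_s\,(g)_{B_s}^2\quad\text{for all real }g\in H^1(B_s)\,.
\end{equation}
If not, there are $b'<b$, radii $s_n\to\infty$, and functions $g_n$ of mean one on $B_{s_n}$ for which the left side is at most $b'$. By (F1),
\[
	\norm{1-g_n}_{L^3(B_{s_n})}\le C\norm{\nabla g_n}_{L^2(B_{s_n})}\le C\,.
\]
A subsequence of $1-g_n$ therefore converges to some $\varphi$, weakly in $H^1$ on every ball and almost everywhere. Weak lower semicontinuity and Fatou's lemma give $\varphi\in\dot H^1(\R^6)$ and $\cS(\varphi)\le b'$. This contradicts the definition of $b$.

\medskip
\noindent\textbf{Step 2.} Let $L$ be large. Since $\cQ_L(|\psi|)=\cQ_L(\psi)$, it suffices to show that $\cQ_L(\psi)\ge(b-o(1))L^3$, uniformly over $\psi\ge0$ with $\norm{\psi}_2^2=L^9$. We may assume that $\cQ_L(\psi)\le bL^3$. The mean $c$ of $\psi$ lies in $[0,1]$, so (F1) gives
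\begin{equation}\label{eq:flat}
	\norm{\psi-1}_2^2=2L^9(1-c)\le2L^9(1-c^2)=2\norm{\psi-c}_2^2\le CL^2\cQ_L(\psi)\le CL^5\,.
\end{equation}
Take $s=L^{1/2}$. In the coordinates of~\eqref{eq:com} we have $|x_i-X|\le|\br|$, so the tube
\[
	\Sigma:=\big\{X\in(s,L-s)^3,\ \br\in B_s\big\}
\]
is contained in $(0,L)^9$. Its volume is of order $L^6$. By~\eqref{eq:flat} and the Cauchy--Schwarz inequality,
\[
	|(\psi)_\Sigma-1|\le|\Sigma|^{-1/2}\norm{\psi-1}_2\le CL^{-1/2}\,.
\]
Now restrict the integral defining $\cQ_L(\psi)$ to $\Sigma$ and drop the term with $\nabla_X$ in~\eqref{eq:com}. Applying~\eqref{eq:ball} for fixed $X$, and then Jensen's inequality, we find
\[
	\cQ_L(\psi)\ge\beta_s\int_{(s,L-s)^3}\big(\psi(X,\cdot)\big)_{B_s}^2\dd X\ge\beta_s(L-2s)^3(\psi)_\Sigma^2\ge\beta_sL^3\big(1-CL^{-1/2}\big)\,.\qedhere
\]
\end{proof}

\subsection{Compactly supported test functions}

\begin{lemma}[Almost optimal correlations]\label{lem:test}
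For every $\eps>0$, there is a symmetric, compactly supported $\varphi\in H^1(\R^6)$ with $0\le\varphi\le1$ and $\cS(\varphi)<b+\eps$.
\end{lemma}

\begin{proof}
Start from any $\varphi\in\dot H^1(\R^6)$ with $\cS(\varphi)<b+\eps$. Taking the real part and truncating to $[0,1]$ does not increase $\cS$. Let $\chi_n=\chi(\cdot/n)$, where $\chi\in C_c^\infty(\R^6,[0,1])$ equals one on $B_1$. Then $\cS(\chi_n\varphi)\to\cS(\varphi)$, because
\[
	\norm{\varphi\nabla\chi_n}_2\le\norm{\nabla\chi}_6\norm{\varphi}_{L^3(B_n^c)}\to0\qquad\text{and}\qquad\int_{B_n^c}V\to0\,.
\]
Finally, the six permutations of $x_1,x_2,x_3$ act on $\br$ by linear measure-preserving maps. These leave $\cS$ invariant, by~\eqref{eq:com} and the symmetry of $V$. Since $\cS$ is convex, averaging $\chi_n\varphi$ over them gives the required function for $n$ large.
\end{proof}

\section{Counting active cells}\label{sec:count}

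Let $\ell>0$ and let $q\ge2$ be an integer. We tile $\R^3$ by a grid of \emph{boxes} $\Lambda$ of side $\ell$, and cut each box into $m=q^3$ \emph{cells} $Q$ of side $r=\ell/q$. For a configuration $(x_1,\dots,x_N)$, let $n_\Lambda$ be the number of particles in $\Lambda$, and let $Z$ be the number of active cells, that is, of cells containing exactly three particles.

Let $T$ be the operator which replaces a function on $\R^3$ by its mean on each box, and let $T_i$ be $T$ acting on the variable $x_i$.

\subsection{Redistributing the particles}

\begin{lemma}[Binomial approximation]\label{lem:resample}
Define
\[
	\overline Z:=\sum_\Lambda\binom{n_\Lambda}{3}\frac1{m^2}\Big(1-\frac1m\Big)^{n_\Lambda-3}.
\]
There is a universal constant $C$ such that, for all $\rho\in W^{1,1}(\R^{3N})$,
\[
	\bigg|\int_{\R^{3N}}(Z-\overline Z)\,\rho\,\bigg|\le C\ell\sum_{i=1}^N\norm{\nabla_i\rho}_1\,.
\]
\end{lemma}

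\begin{proof}
If the particles are placed independently and uniformly in their respective boxes, the occupation of each of the $m$ cells of $\Lambda$ is binomial with parameters $n_\Lambda$ and $1/m$. Hence $\overline Z=T_1\cdots T_NZ$, and
\[
	Z-\overline Z=\sum_{i=1}^NY_i\,,\qquad Y_i:=T_1\cdots T_{i-1}(Z-T_iZ)\,.
\]
Moving one particle affects at most two cells, so $|Z-T_iZ|\le2$ and thus $|Y_i|\le2$. The $T_j$ are commuting projections, so $T_iY_i=0$ and $\int Y_i\,T_i\rho=\int(T_iY_i)\,\rho=0$. Applying (F1) in the variable $x_i$ on each box, we get
\[
	\bigg|\int Y_i\,\rho\,\bigg|=\bigg|\int Y_i\,(\rho-T_i\rho)\bigg|\le2\norm{\rho-T_i\rho}_1\le C\ell\norm{\nabla_i\rho}_1\,.\qedhere
\]
\end{proof}

\subsection{The Poisson limit}

From now on, $\delta,\ell>0$ are independent of $N$, and we choose
\begin{equation}\label{eq:scales}
	q=\big\lceil\ell(N/\delta)^{1/3}\big\rceil\,,\qquad\text{so that}\qquad Nr^3\le\delta\quad\text{and}\quad\lim_{N\to\infty}Nr^3=\delta\,.
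\end{equation}
Here and in Section~\ref{sec:lower}, $N$ may tend to infinity along any subsequence.

\begin{lemma}[Number of active cells]\label{lem:poisson}
Let $\Psi_N\in L^2_s(\R^{3N})$ be normalized, with $\cE_N(\Psi_N)\le KN$ for some constant $K$. Assume that~\eqref{eq:deF} holds for a probability measure $\mu$ on the unit sphere of $L^2(\R^3)$. Then, with $\Phi_\delta(t):=t^3e^{-\delta t}$ and a universal constant $C$,
\[
	\liminf_{N\to\infty}\frac1N\int Z\,|\Psi_N|^2\ge\frac{\delta^2}{6}\int\bigg(\int_{\R^3}\Phi_\delta\big(T|u|^2\big)\bigg)\dd\mu(u)-C\ell\sqrt K\,.
\]
\end{lemma}

\begin{proof}
By (F2) and the symmetry of $\Psi_N$, we have $\norm{\nabla_i|\Psi_N|^2}_1\le2\norm{D_i\Psi_N}_2\le2\sqrt K$. Lemma~\ref{lem:resample} thus allows us to replace $Z$ by $\overline Z$, at the cost of $C\ell\sqrt K$.

Since $N/m\to\delta/\ell^3$, we have, uniformly in $0\le n\le N$,
\[
	\frac1N\binom n3\frac1{m^2}\Big(1-\frac1m\Big)^{n-3}=\frac{\delta^2}{6}\,\ell^3\,\Phi_\delta\Big(\frac{n}{N\ell^3}\Big)+o(1)\,.
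\]
Fix a box $\Lambda$. Expanding the powers of $n_\Lambda=\sum_i\1_\Lambda(x_i)$ and using~\eqref{eq:deF}, we obtain for each $k\ge1$
\[
	\int\Big(\frac{n_\Lambda}{N}\Big)^k|\Psi_N|^2=\Tr\big(\1_\Lambda^{\otimes k}\gamma_{\Psi_N}^{(k)}\big)+O\Big(\frac{k^2}{N}\Big)\longrightarrow\int\Big(\int_\Lambda|u|^2\Big)^k\dd\mu(u)\,.
\]
By the Weierstrass theorem, the $k$-th power may be replaced by any continuous function on $[0,1]$. The contribution of $\Lambda$ to $N^{-1}\int\overline Z\,|\Psi_N|^2$ therefore converges to
\[
	\frac{\delta^2}{6}\int\ell^3\,\Phi_\delta\big((|u|^2)_\Lambda\big)\dd\mu(u)=\frac{\delta^2}{6}\int\bigg(\int_\Lambda\Phi_\delta\big(T|u|^2\big)\bigg)\dd\mu(u)\,.
\]
All these contributions are nonnegative, and we sum over $\Lambda$ using Fatou's lemma.
\end{proof}

\section{Conclusion of the energy lower bound}\label{sec:lower}

\begin{theorem}[Energy lower bound]\label{thm:lower}
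Let $\Psi_N$ and $\mu$ be as in Lemma~\ref{lem:poisson}. Then
\[
	\liminf_{N\to\infty}\frac{\cE_N(\Psi_N)}{N}\ge\int\Egp(u)\dd\mu(u)\,.
\]
\end{theorem}

\begin{proof}
We use the cells given by~\eqref{eq:scales}, and write $\Psi=\Psi_N$ and $\gamma_N=\gamma_{\Psi_N}^{(1)}$.

\medskip
\noindent\textbf{Step 1: The energy in the active cells.}
For a cell $Q$ and a set $I=\{i,j,k\}$ of three indices, let $\Omega_{Q,I}$ be the set of configurations such that $x_n\in Q$ for $n\in I$ and $x_n\notin Q$ for $n\notin I$. Fix the variables outside $I$, and regard $|\Psi|$ as a function on $Q^3$. By (F2) and a dilation by $N^{1/2}$, we have, after integrating over the fixed variables,
\begin{equation}\label{eq:onecell}
	\int_{\Omega_{Q,I}}\bigg(\sum_{n\in I}|D_n\Psi|^2+(V_N)_{ijk}|\Psi|^2\bigg)\ge\kappa_N\int_{\Omega_{Q,I}}|\Psi|^2\,,\qquad\kappa_N:=Ne(N^{1/2}r)\,.
\end{equation}
With $L=N^{1/2}r\to\infty$, we have $\kappa_N=L^6e(L)/(Nr^3)^2$. Hence, by Lemma~\ref{lem:cube},
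\begin{equation}\label{eq:kappa}
	\liminf_{N\to\infty}\kappa_N\ge b/\delta^2\,.
\end{equation}
Let $\Omega_n$ be the set of configurations in which the cell of $x_n$ is active. Then
\[
	\sum_Q\sum_{I\ni n}\1_{\Omega_{Q,I}}=\1_{\Omega_n}\,,\qquad\sum_Q\1_{\Omega_{Q,I}}\le1\,,\qquad\sum_{Q}\sum_{I}\1_{\Omega_{Q,I}}=Z\,.
\]
Summing~\eqref{eq:onecell} over $Q$ and $I$, and using $V\ge0$ and the symmetry of $\Psi$, we arrive at
\begin{equation}\label{eq:split}
	\frac{\cE_N(\Psi)}{N}\ge\norm{\1_{\Omega_1^c}D_1\Psi}_2^2+\Tr(\Vext\gamma_N)+\frac{\kappa_N}{N}\int Z\,|\Psi|^2\,.
\end{equation}

\medskip
\noindent\textbf{Step 2: The kinetic energy outside the active cells.}
Fix an orthonormal basis $(w_j)$ of $L^2(\R^3,\C^3)$ made of $C_c^\infty$ functions. Let $P_J$ be the orthogonal projection onto the span of $w_1,\dots,w_J$, acting on the variable $x_1$. For a set $S\subset\R^3$ of volume at most $\delta$,
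\[
	\norm{P_J\1_S}_{\mathrm{op}}^2\le\sum_{j=1}^J\int_S|w_j|^2\le C_J\delta\,.
\]
For fixed $x_2,\dots,x_N$, the section of $\Omega_1$ in the variable $x_1$ is a union of fewer than $N$ cells, so its volume is at most $Nr^3\le\delta$. Since $\norm{D_1\Psi}_2^2\le K$, it follows that
\[
	\norm{P_JD_1\Psi}_2\le\norm{\1_{\Omega_1^c}D_1\Psi}_2+\norm{P_J\1_{\Omega_1}D_1\Psi}_2\le\norm{\1_{\Omega_1^c}D_1\Psi}_2+\sqrt{C_JK\delta}\,.
\]
On the other hand, the functions $v_j:=-\bi\operatorname{div}w_j+A\cdot w_j$ belong to $L^2(\R^3)$. An integration by parts and~\eqref{eq:deF} give
\[
	\norm{P_JD_1\Psi}_2^2=\sum_{j=1}^J\av{v_j,\gamma_Nv_j}\longrightarrow\int\sum_{j=1}^J|\av{v_j,u}|^2\dd\mu(u)=\int\norm{P_JDu}_2^2\dd\mu(u)\,.
\]
In the last equality we used that $Du\in L^2$ for $\mu$-almost every $u$. This holds because $\int\av{u,\min(h,\lambda)u}\dd\mu(u)=\lim_N\Tr(\min(h,\lambda)\gamma_N)\le K$ for every $\lambda>0$. Thus, for $\delta\le1$,
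\begin{equation}\label{eq:kin}
	\liminf_{N\to\infty}\norm{\1_{\Omega_1^c}D_1\Psi}_2^2\ge\int\norm{P_JDu}_2^2\dd\mu(u)-C_{J,K}\sqrt\delta\,,
\end{equation}
where $C_{J,K}$ does not depend on $\delta$ or $\ell$.

\medskip
\noindent\textbf{Step 3: Passing to the limit.}
In~\eqref{eq:split}, we bound $\Vext$ from below by the bounded function $\min(\Vext,J)$. Using~\eqref{eq:deF}, \eqref{eq:kappa}, \eqref{eq:kin}, and Lemma~\ref{lem:poisson}, we obtain
\begin{multline*}
	\liminf_{N\to\infty}\frac{\cE_N(\Psi_N)}{N}\ge\int\bigg(\norm{P_JDu}_2^2+\int_{\R^3}\min(\Vext,J)|u|^2+\frac b6\int_{\R^3}\Phi_\delta\big(T|u|^2\big)\bigg)\dd\mu(u)\\
	-C_{J,K}\sqrt\delta-Cb\sqrt K\,\frac{\ell}{\delta^2}\,.
\end{multline*}
First let $\ell\to0$. For each $u$, we have $T|u|^2\to|u|^2$ almost everywhere by Lebesgue's differentiation theorem, so Fatou's lemma allows us to replace $\Phi_\delta(T|u|^2)$ by $|u|^6e^{-\delta|u|^2}$. Then let $\delta\to0$, and finally $J\to\infty$, using monotone convergence both times.
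\end{proof}

\section{Energy upper bound}\label{sec:upper}

\begin{theorem}[Energy upper bound]\label{thm:upper}
We have $\limsup_{N\to\infty}E_N/N\le\egp$.
\end{theorem}

\begin{proof}
By (F2) and Sobolev's inequality, $\norm{u}_6\le C\norm{Du}_2$. Hence $\Egp$ is continuous in the form norm of $h$ and, by (F3), it suffices to prove that $\limsup_N E_N/N\le\Egp(u)$ for every normalized $u\in C_c^\infty(\R^3)$. Fix such a $u$, and fix $\varphi$ as in Lemma~\ref{lem:test}, supported in $B_R$. Constants may now depend on $u$ and $\varphi$. Set
\[
	f:=1-\varphi(N^{1/2}\,\cdot\,)\,,\qquad F_n:=\prod_{n<i<j<k\le N}f_{ijk}\,,\qquad F:=F_0\,,\qquad\Psi:=F\,u^{\otimes N}\,.
\]
The function $\Psi$ is bosonic, $F_n$ does not depend on $x_1,\dots,x_n$, and $0\le F_0\le F_1\le\dots\le F_N=1$. We write $\av{\,\cdot\,}$ for the expectation in the measure $\prod_i|u(x_i)|^2\dd x_i$, and put $\nu_n:=\av{F_n^2}$. In particular, $\norm{\Psi}_2^2=\nu_0$.

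\medskip
\noindent\textbf{Step 1: The norm.}
We have $F_{n-1}=F_n$ unless $x_n$ is within distance $RN^{-1/2}$ of one of $x_{n+1},\dots,x_N$. These exceptional positions fill a volume at most $CN^{-1/2}$. Integrating first over $x_n$, we find $\nu_{n-1}\ge(1-CN^{-1/2})\nu_n$. For large $N$, therefore,
\begin{equation}\label{eq:norm}
	\nu_0>0\qquad\text{and}\qquad\nu_5\le(1+CN^{-1/2})\,\nu_0\,.
\end{equation}

\medskip
\noindent\textbf{Step 2: The one-body energy.}
Since $F$ and $A$ are real,
\begin{equation}\label{eq:expand}
	\big|D_1\big(Fu(x_1)\big)\big|^2=F^2|Du(x_1)|^2+F\,\nabla_1F\cdot\nabla|u|^2(x_1)+|u(x_1)|^2|\nabla_1F|^2\,.
\end{equation}
By the product rule,
\[
	|\nabla_1F|\le F_1\sum_{1<j<k}\xi_{jk}\,,\qquad\xi_{jk}:=|\nabla_1f_{1jk}|=N^{1/2}G\big(N^{1/2}(x_1-x_j,x_1-x_k)\big)\,,
\]
where $G(y,z):=|(\nabla_y+\nabla_z)\varphi(y,z)|$ is square integrable and compactly supported, and $\xi_{jk}=\xi_{kj}$. We integrate~\eqref{eq:expand} against $\prod_{i\ge2}|u(x_i)|^2$. In each resulting term, we use the symmetry of $F_1$ to relabel the particles involved so that their indices are at most $5$, and then bound $F$ and $F_1$ by $F_5$. The integral then factorizes.

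The first term of~\eqref{eq:expand}, together with the trap, contributes at most $\nu_5\av{u,hu}$. The second contributes at most
\[
	\nu_5\,N^2\,\norm{\nabla|u|^2}_1\norm{u}_\infty^4\,N^{-5/2}\norm{G}_1\le CN^{-1/2}\nu_5\,.
\]
For the third, we expand the square and distinguish whether two pairs $\{j,k\}$ share two, one, or no indices:
\[
	\av{|\nabla_1F|^2}\le\nu_5\Big(\frac{N^2}{2}\av{\xi_{23}^2}+N^3\av{\xi_{23}\xi_{24}}+N^4\av{\xi_{23}\xi_{45}}\Big).
\]
The last two terms in the parenthesis are $O(N^{-1/2})$. Indeed, by scaling and the Cauchy--Schwarz inequality,
\begin{align*}
	\av{\xi_{23}\xi_{24}}&\le N^{-7/2}\norm{u}_\infty^6\int_{\R^3}\Big(\int_{\R^3}G(y,z)\dd z\Big)^2\dd y\le CN^{-7/2}\,,\\
	\av{\xi_{23}\xi_{45}}&\le N^{-5}\norm{u}_\infty^8\norm{G}_1^2\le CN^{-5}\,.
\end{align*}

\medskip
\noindent\textbf{Step 3: The main term.}
In the interaction energy we use $F\le f_{123}F_5$. Since $\av{\xi_{23}^2}=\frac13\sum_{i=1}^3\av{|\nabla_if_{123}|^2}$ by symmetry, we obtain altogether
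\[
	\frac{\cE_N(\Psi)}{N\nu_5}\le\av{u,hu}+\frac{N^2}{6}\bigg\langle\sum_{i=1}^3|\nabla_if_{123}|^2+(V_N)_{123}f_{123}^2\bigg\rangle+CN^{-1/2}\,.
\]
Let $W:=2|\cM\nabla\varphi|^2+V(1-\varphi)^2$, so that $W\ge0$ and $\int W=\cS(\varphi)$. By~\eqref{eq:com}, the middle term equals
\[
	\frac16\int_{\R^6}W(y,z)\int_{\R^3}|u(x)|^2\,|u(x-N^{-1/2}y)|^2\,|u(x-N^{-1/2}z)|^2\dd x\dd y\dd z\,.
\]
By H\"older's inequality, this is at most $\frac16(b+\eps)\norm{u}_6^6$. As $E_N\le\cE_N(\Psi)/\nu_0$, the claim follows from~\eqref{eq:norm} by letting $N\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Convergence of ground states}\label{sec:states}

It remains to produce the measure $\mu$. The argument is standard~\cite{LNR}.

\begin{lemma}[Compactness]\label{lem:compact}
Let $\Psi_N\in L^2_s(\R^{3N})$ be normalized, with $\cE_N(\Psi_N)\le KN$. Then every subsequence has a further subsequence along which~\eqref{eq:deF} holds, for some Borel probability measure $\mu$ on the unit sphere of $L^2(\R^3)$.
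\end{lemma}

\begin{proof}
On a set which is bounded in the form norm of $h$, the functions $u$ are bounded in $L^6$, so $\nabla u=\bi(Du-Au)$ is bounded in $L^{3/2}_{\mathrm{loc}}$. By the Rellich--Kondrachov theorem and the growth of $\Vext$, such a set is relatively compact in $L^2(\R^3)$. Hence the projection $\Pi:=\1(h\le\lambda)$ has finite rank for each $\lambda>0$.

Let $\gamma=\gamma_{\Psi_N}^{(k)}$. Since $1-\Pi^{\otimes k}\le\lambda^{-1}\sum_{i=1}^kh_i$, the Cauchy--Schwarz inequality gives
\[
	\Tr\big|\gamma-\Pi^{\otimes k}\gamma\,\Pi^{\otimes k}\big|\le2\big(\Tr\big[(1-\Pi^{\otimes k})\gamma\big]\big)^{1/2}\le2\sqrt{kK/\lambda}\,.
\]
Thus $(\gamma_{\Psi_N}^{(k)})_N$ is relatively compact in trace norm for each $k$. A diagonal subsequence converges for all $k$, and the limits satisfy the hypotheses of (F4).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:energy} and~\ref{thm:states}]
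Let $\Psi_N$ be any normalized bosonic states with $\limsup_N\cE_N(\Psi_N)/N\le\egp$. Along every subsequence provided by Lemma~\ref{lem:compact}, Theorem~\ref{thm:lower} gives
\[
	\egp\ge\liminf_{N\to\infty}\frac{\cE_N(\Psi_N)}{N}\ge\int\Egp(u)\dd\mu(u)\ge\egp\,.
\]
It follows that $\cE_N(\Psi_N)/N\to\egp$ along the whole sequence. By Theorem~\ref{thm:upper}, this applies to states with $\cE_N(\Psi_N)\le E_N+1$, which proves Theorem~\ref{thm:energy}.

It also follows that $\Egp(u)=\egp$ for $\mu$-almost every $u$. The set $\Mgp$ is closed because $\Egp$ is lower semicontinuous on $L^2(\R^3)$, so it contains the support of $\mu$. If the minimizer $u_0$ is unique up to a phase, every subsequence has a further subsequence along which $\gamma_{\Psi_N}^{(k)}\to\proj{u_0^{\otimes k}}$, and hence the whole sequence converges. This proves Theorem~\ref{thm:states}.
\end{proof}

\end{document}
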